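\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\F{\mathbb F}
\newcommand\E{\mathbb E}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{The bilipschitz classification of higher rank lamplighter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{bilipschitz equivalence, scaling quasi-isometry, lamplighter groups, Diestel-Leader graphs, horocyclic products}

\begin{document}

\begin{abstract}
We classify up to bilipschitz equivalence all finitely generated groups and quasi-transitive graphs which are quasi-isometric to a higher rank lamplighter group. Within a quasi-isometry class the complete invariant is a positive rational number, defined up to the primes dividing the order of the lamp group, and every value occurs. In particular we decide exactly when two of the graphs $DL_d^k(q)$ of Dymarz, Peng and Taback are bilipschitz equivalent. The classification extends to horocyclic products of trees with more general height relations.
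\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine when two groups with the large scale geometry of a higher rank lamplighter group are bilipschitz equivalent. The answer is given by one invariant, which generalizes the index of a subgroup.

The model for this geometry is the Diestel-Leader graph $DL_d(q)$, where $d,q\ge2$. Its vertices are the $d$-tuples of vertices of a $(q+1)$-valent tree whose heights sum to zero. For suitable parameters it is a Cayley graph of the higher rank lamplighter group $\Gamma_d(q)$ of \cite{BNW}. Keeping only every $k$-th level of the first tree gives a quasi-isometric graph $DL_d^k(q)$, which models a subgroup of index $k$. Write $\Pi(q)$ for the subgroup of $\Q_{>0}$ generated by the primes dividing $q$. Our starting point is the following theorem, whose case $d=2$ is due to Dymarz \cite{Dy}.

\begin{theorem}[\cite{DPT}, Theorem 1.2]\label{thm:old}
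If $k\notin\Pi(q)$, then $DL_d^k(q)$ and $DL_d(q)$ are not bilipschitz equivalent.
\end{theorem}

We prove the converse, and allow all the parameters to vary on both sides.

\begin{theorem}\label{thm:DL}
The graphs $DL_d^k(q)$ and $DL_{d'}^{k'}(q')$ are bilipschitz equivalent if and only if $d=d'$, the numbers $q$ and $q'$ are powers of a common integer, and
$$\frac{k}{k'}\left(\frac{\log q}{\log q'}\right)^{d-1}\in\Pi(q).$$
\end{theorem}

For example, $DL_3(8)$ is bilipschitz equivalent to $DL_3^9(2)$, but neither to $DL_3(2)$ nor to $DL_3^3(2)$.

Our main theorem covers the whole quasi-isometry class. It holds for the \emph{horocyclic products} $X$ of Definition \ref{def:horo}, which include the graphs $DL_d^k(q)$ and their direct products. If the trees defining $X$ have valences $q_i+1$, we put $\Pi(X)=\Pi(q_1\cdots q_d)$. Graphs are connected and of bounded degree, and are identified with their vertex sets. A graph is \emph{quasi-transitive} if its automorphism group has finitely many orbits. Groups are identified with their Cayley graphs.

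\begin{theorem}\label{thm:main}
Let $X$ be a horocyclic product. To each quasi-transitive graph $Y$ quasi-isometric to $X$ one can attach an index $[X:Y]\in\Q_{>0}/\Pi(X)$ with the following properties.
\begin{enumerate}
\item $Y$ and $Y'$ are bilipschitz equivalent if and only if $[X:Y]=[X:Y']$.
\item If $\Gamma$ is a finitely generated group quasi-isometric to $X$ and $\Gamma'$ is a subgroup of index $k$, then $[X:\Gamma']=k[X:\Gamma]$. Thus $\Gamma'$ is bilipschitz equivalent to $\Gamma$ if and only if $k\in\Pi(X)$.
\item Every element of $\Q_{>0}/\Pi(X)$ is an index. If $X$ is quasi-isometric to some finitely generated group, then every element is the index of a group.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:Fn}
For all $d,q\geq2$, the finitely generated groups quasi-isometric to $DL_d(q)$ are of type $F_{d-1}$, and their bilipschitz classes are in bijection with $\Q_{>0}/\Pi(q)$. Every quasi-transitive graph quasi-isometric to $DL_d(q)$ is bilipschitz equivalent to one of these groups.
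\end{corollary}

The next statement applies to a class of metabelian groups containing the groups $\Gamma_d(q)$.

\begin{corollary}\label{cor:meta}
Let $\Gamma=M\rtimes\Z^n$, where $n\ge1$ and $\Z^n$ acts faithfully on the abelian torsion group $M$. Suppose that $M$ is a finitely generated $\Z[t,t^{-1}]$-module for some $t\in\Z^n$. Then a subgroup of index $k$ is bilipschitz equivalent to $\Gamma$ if and only if the $p$-primary part of $M$ is infinite for every prime $p$ dividing $k$.
\end{corollary}

Recall that a $(K,C)$-\emph{quasi-isometry} is a map with $C$-dense image which changes distances by at most a factor $K$ and an additive error $C$. Between graphs, a \emph{bilipschitz equivalence} is the same thing as a bijective quasi-isometry.

Whyte \cite{W} showed that the two equivalence relations agree for nonamenable graphs, while Burago and Kleiner \cite{BK} and McMullen \cite{M} showed that they differ for nets in the plane. Building on \cite{W,Dy}, Genevois and Tessera \cite{GT} introduced scaling quasi-isometries and found the possible scales for $F\wr\Z$, which gives the converse of Theorem \ref{thm:old} for $d=2$. They also treated lamplighters over one-ended groups \cite{GT2}; these are not finitely presented. Recently Burago \cite{B} found a torsion-free nilpotent group which is not bilipschitz equivalent to any proper subgroup of finite index. So examples with all finiteness properties are now known, and our concern here is classification.

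We need a description of the quasi-isometries between two horocyclic products, with uniform constants (Theorem \ref{thm:rigid}). For $d=2$ this is due to Eskin, Fisher and Whyte \cite{EFW1,EFW2}. For self quasi-isometries of $DL_d(q)$ it is stated in \cite{DPT}, with an outline of how to adapt Peng's work \cite{P} on Lie groups. (For recent progress on the Lie group side see \cite{O}, which we do not use.) The appendix contains a full proof of the general case. It replaces coarse differentiation by averaging and counting. The averaging of cocycles follows Shalom \cite{S} and Cornulier, Tessera and Valette \cite{CTV}, and the comparison of nearby scales is modeled on the last step of \cite{EFW1}. Our proofs do not rely on Theorem \ref{thm:old}.

\section{Groups and geometry}

\subsection{Horocyclic products}
For $q\geq2$ put $\Q_q=\prod_{p\mid q}\Q_p$ and $\Z_q=\prod_{p\mid q}\Z_p$, and let $\mu$ be the Haar measure with $\mu(\Z_q)=1$. The cosets $\xi+q^m\Z_q$, called \emph{clones}, are the vertices of a $(q+1)$-valent tree $T(q)$ in which the parent of $\xi+q^m\Z_q$ is $\xi+q^{m-1}\Z_q$. We give each edge length $\log q$ and define the height by $h(\xi+q^m\Z_q)=m\log q$. Thus a vertex has $e^t$ descendants at distance $t$ whenever $t\geq0$ is a multiple of $\log q$.

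The clones containing $\xi$ form a \emph{vertical line} $\bar\xi$. All vertical lines share one end, denoted $-\infty$. We write $x\wedge y$ for the common ancestor of $x$ and $y$ of greatest height, and use the same notation for points of $\Q_q$. The metric on $\Q_q$ is $e^{-h(\xi\wedge\eta)}$.

\begin{definition}\label{def:horo}
Let $d\geq2$ and $T_i=T(q_i)$ for $1\le i\le d$. Let $A$ be a subgroup of $\prod_i(\log q_i)\Z$ such that
\begin{itemize}
\item[(H1)] $\sum_i v_i=0$ for all $v\in A$;
\item[(H2)] for all $i\neq k$ there is $v\in A$ with $v_i>0>v_k$.
\end{itemize}
The associated \emph{horocyclic product} $X$ is the set of tuples of vertices $x=(x_1,\dots,x_d)$ whose height vector $h(x)=(h(x_i))_i$ lies in $A$.
\end{definition}

The group $A$ is a lattice in its span $V\subset\R^d$; we write $\covol A$ for its Euclidean covolume. Condition (H2) says that the coordinate functions $\lambda_i(v)=v_i$ on $V$ are nonzero and lie on distinct rays of $V^*$. Objects attached to a second horocyclic product $X'$ carry primes. We use the metric and norm
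\begin{equation}\label{eq:metric}
\rho(x,y)=\frac12\sum_i d_{T_i}(x_i,y_i)=-\sum_i h(x_i\wedge y_i),\qquad \|v\|=\frac12\sum_i|v_i|=\sum_i v_i^+ .
\end{equation}
The vertex set of $DL_d^k(q)$ is the case in which all $q_i=q$ and
\begin{equation}\label{eq:covol}
A=(\log q)\Big\{m\in\Z^d:\sum m_i=0,\ k\mid m_1\Big\},\qquad \covol A=\sqrt d\,k(\log q)^{d-1}.
\end{equation}

\subsection{The ambient group}
Let $N=\prod_i\Q_{q_i}$, with product measure $\mu$, and let $v\in A$ multiply the $i$-th factor by $e^{v_i}$, an integer power of $q_i$. By (H1) the group $G=N\rtimes A$ is unimodular, and the subgroups $U_v=\prod_i e^{v_i}\Z_{q_i}$ all have measure one. The points of $X$ are the cosets $[\xi,v]=\xi+U_v$. The group $G$ acts transitively and isometrically on $X$, and $U=U_0$ is the stabilizer of $o=[0,0]$. We put $|g|=\rho(o,go)$ and $h(g)=h(go)$, so that $h:G\to A$ is a homomorphism. For $\xi\in N$ the map $v\mapsto[\xi,v]$ is an isometric embedding of $A$, which we call the \emph{flat} $\xi$.

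\begin{lemma}\label{lem:gen}
Each $g\in G$ is a product of $3d+1$ factors, each of which lies in $U$ or is an element of $A$ of norm $O(1+|g|)$.
\end{lemma}

\begin{proof}
Write $g=\xi_1\cdots\xi_d v$ with $\xi_i\in\Q_{q_i}$. Then $\|v\|\le|g|$, and $h(o_i\wedge(go)_i)\geq-|g|$ by \eqref{eq:metric}. Hence $\xi_i\in aUa^{-1}$ for any $a\in A$ with $a_i\le-|g|$.
\end{proof}

So any $x,y\in X$ are joined by a chain of segments in flats of total length $O(\rho(x,y))$. In particular $\rho$ is bilipschitz equivalent to the metric of any $G$-invariant graph structure on $X$, such as that of $DL_d^k(q)$.

\subsection{Scaling quasi-isometries}
Let $\partial_rS$ be the set of points within distance $r$ of both $S$ and its complement. Following \cite{GT}, a quasi-isometry of graphs $f:Y\to Y'$ is \emph{scaling}, of \emph{scale} $\kappa>0$, if
$$\big|\,|f^{-1}(S)|-\kappa|S|\,\big|=O(|\partial_rS|)$$
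for some $r$ and all finite $S\subset Y'$. We use three known facts \cite[Lemma 3.5, Propositions 3.6 and 4.1]{GT}, the last of which is Whyte's theorem \cite{W}.
\begin{enumerate}
\item For amenable graphs the scale is unique.
\item Scales are unchanged by bounded perturbation, multiply under composition, and are inverted by passing to a coarse inverse.
\item A quasi-isometry is at bounded distance from a bijection if and only if it has scale $1$.
\end{enumerate}
A \emph{transport} for $f$ is a function $\tau\ge0$ on $Y\times Y'$, supported within bounded distance of the graph of $f$, with $\sum_{y'}\tau(y,y')=1$ for all $y$ and $\sum_y\tau(y,y')=\kappa$ for all $y'$. If one exists then $f$ has scale $\kappa$, because the sums of $\tau$ over $f^{-1}(S)\times Y'$ and over $Y\times S$ differ only in terms with $y'\in\partial_rS$.

\medskip
\emph{Sketch of the proof of Theorem \ref{thm:main}.} The index $[X:Y]$ will be the set of scales of scaling quasi-isometries $X\to Y$. By counting points in boxes we show that for $Y=X$ this set is $\Pi(X)$. We then make a finite index subgroup of $\mathrm{Aut}(Y)$ act on another horocyclic product, and deduce that the set always contains a rational number.

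\section{Boxes and F\o lner sets}

For a nonempty compact convex set $P\subset V$ define
$$s(P)=-\sum_i\min_P\lambda_i,\qquad N(P)=\prod_i e^{m_i}\Z_{q_i},$$
where $m_i$ is the largest multiple of $\log q_i$ not exceeding $\min_P\lambda_i$. Then $s$ is translation invariant, $\mu(N(P))=e^{s(P)+O(1)}$, and $U_v\subset N(P)$ for $v\in A\cap P$. If $C$ is a finite union of cosets of $N(P)$, put
$$B(C,P)=\{[\xi,v]:\xi\in C,\ v\in A\cap P\}.$$
We call $B(P)=B(N(P),P)$ a \emph{box}. Finite sets $B_m$ form a \emph{F\o lner sequence} if $|\partial_rB_m|/|B_m|\to0$ for all $r$.

\begin{lemma}\label{lem:folner}
Let $P$ have nonempty interior, let $y\in V$, and let $B=B(C,y+RP)$ with $R$ large. Then $|B|=\mu(C)\,|A\cap(y+RP)|$ and $|\partial_rB|=O(|B|/R)$, with a constant depending only on $X$, $P$ and $r$.
\end{lemma}

\begin{proof}
The count holds since $\mu(U_v)=1$. Suppose $[\xi,v]\in B$ and $\rho([\xi,v],[\xi',v'])\le r$. Then $\|v-v'\|\le r$, and $\xi_i,\xi_i'$ lie in a common clone of height at least $v_i-2r$. So $[\xi',v']\in B$ unless $v$ is within $O(r)$ of the boundary of $y+RP$. Such $v$ form a proportion $O(1/R)$ of all heights.
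\end{proof}

We will mostly use one shape. Let $a_i$ be the Euclidean norm of $\lambda_i$ on $V$, and let
$$P_0=\{y\in V: y_i\geq-a_i\text{ for all }i\}.$$
This polytope is compact by (H1) and contains the Euclidean unit ball. Let $y^i$ be the unit vector with $y^i_i=-a_i$. By (H2) there is $\eta>0$ such that
\begin{equation}\label{eq:facet}
y^i_k+a_k\geq\eta\qquad\text{for all }k\neq i.
\end{equation}
Hence $y_i=-a_i$ defines a facet of $P_0$, and $s(P_0)=\sum a_i$.

The appendix rests on comparing the following upper and lower bounds for distances. A \emph{path} is a sequence of points with steps of bounded size. A statement involving $o(R)$ holds \emph{with high probability} if there is $\epsilon(R)\to0$ such that it holds, with errors at most $\epsilon(R)R$, with probability at least $1-\epsilon(R)$.

\begin{lemma}\label{lem:bounds}
Let $f:X\to X'$ be a quasi-isometry and $u=h\circ f$.
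\begin{itemize}
\item[(a)] If $\gamma$ is a path from $x$ to $y$, then $h(f(x)_j\wedge f(y)_j)\geq\min_\gamma u_j-O(1)$ for each $j$. Hence $\rho(fx,fy)\le-\sum_j\min_\gamma u_j+O(1)$.
\item[(b)] If $x$ is fixed and $y$ is uniformly distributed on a set of $e^{\sigma R+O(1)}$ points, then $\rho(fx,fy)\geq\sigma R-o(R)$ with high probability.
\end{itemize}
Both estimates are uniform in $x$, and depend on $f$ only through its constants.
\end{lemma}

\begin{proof}
A path in a tree passes near every point of the geodesic between its endpoints, which gives (a). For (b), count the points $z$ of $X'$ with $\rho(fx,z)\le r$. There are polynomially many choices in $r$ for the heights $c_j=h(f(x)_j\wedge z_j)$ and $v_j=h(z_j)$. Each choice allows at most $\prod_je^{v_j-c_j}\le e^r$ points. So the ball has at most $e^{r+o(r)}$ points, and $f$ is boundedly many to one.
\end{proof}

\section{Boundaries and quasi-isometries}

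\subsection{From interior maps to boundary maps}
Call a quasi-isometry $g:T(q)\to T(q')$ a \emph{rough translation} if $h(gx)=h(x)+c+O(1)$ for some $c$. It carries each vertical line $\bar\xi$ near a vertical line $\overline{\phi\xi}$, and $h(\phi\xi\wedge\phi\eta)=h(\xi\wedge\eta)+c+O(1)$. So its \emph{boundary map} $\phi:\Q_q\to\Q_{q'}$ is a bilipschitz bijection.

\begin{lemma}\label{lem:rough}
Let $g:T(q)\to T(q')$ be a quasi-isometry preserving $-\infty$, with $h(gx)=\theta(h(x))+O(1)$ for some function $\theta$. Then $g$ is a rough translation, with error depending only on the given constants.
\end{lemma}

\begin{proof}
By the Morse lemma $g$ and its coarse inverse carry vertical lines near vertical lines, preserving their direction. So $\theta$ is a coarsely increasing quasi-isometry of the line. Let $h(x)=r$. The $e^t$ descendants of $x$ at distance $t$ are mapped to a set at bounded Hausdorff distance from the descendants of $gx$ at a distance $t'=\theta(r+t)-\theta(r)+O(1)$. Comparing cardinalities gives $t'=t+O(1)$.
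\end{proof}

The next theorem is proved in the appendix.

\begin{theorem}\label{thm:rigid}
Let $f:X\to X'$ be a $(K,C)$-quasi-isometry of horocyclic products. Then $d=d'$ and, after renumbering the trees of $X'$, we have $V=V'$ and $f$ is at bounded distance from a product of rough translations $f_i:T_i\to T_i'$. This distance, the quasi-isometry constants of the $f_i$, and the errors in their height formulas depend only on $X,X',K,C$.
\end{theorem}

We write $\phi=\phi_1\times\dots\times\phi_d:N\to N'$ for the product of the boundary maps. Then $f[\xi,v]$ is at bounded distance from $[\phi\xi,v']$ whenever $v'\in A'$ is at bounded distance from $v$.

\subsection{Measure linear maps}
As in \cite{DPT}, a boundary map is \emph{measure linear} if it multiplies $\mu$ by a constant. In \cite{Dy,DPT} this property is arranged by changing the quasi-isometry. We show that it holds automatically for scaling maps, and characterizes them. Levitin \cite{L} proved an analogous necessary condition in solvable Lie groups.

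\begin{proposition}\label{prop:scale}
A quasi-isometry $f:X\to X'$ is scaling if and only if every $\phi_i$ is measure linear. In that case the constants $t_i$ of the $\phi_i$ lie in $\Pi(q_iq_i')$, and the scale is
$$\kappa=\frac{\covol A'}{t_1\cdots t_d\,\covol A}.$$
\end{proposition}

\begin{proof}
Suppose the $\phi_i$ are measure linear. Let $D,D'$ be fundamental parallelepipeds for $A,A'$ in $V$. Regarding $x\in X$ and $x'\in X'$ as cosets in $N$ and $N'$, put
$$\tau(x,x')=\frac{\operatorname{vol}\big((h(x)+D)\cap(h(x')+D')\big)}{\operatorname{vol}D}\;\mu\big(x\cap\phi^{-1}(x')\big).$$
This is a transport for $f$ with the stated value of $\kappa$.

Conversely, suppose $f$ has scale $\kappa$. For each large $R$ choose $y_R\in V$ and a nonempty finite union $C_R$ of cosets of $N(y_R+RP_0)$. Since the $\phi_i$ are bilipschitz, there is a constant $r$ such that $\phi(C_R)$ is a finite union of cosets of $N'(y_R+(R-r)P_0)$. By Lemma \ref{lem:folner} the sets
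$$B_R=B(C_R,y_R+RP_0),\qquad B_R'=B(\phi C_R,y_R+(R-r)P_0)$$
form F\o lner sequences in $X$ and $X'$. The Hausdorff distance between $f(B_R)$ and $B_R'$ is bounded. Therefore $|B_R|/|B_R'|\to\kappa$, that is,
\begin{equation}\label{eq:ratio}
\frac{\mu(\phi C_R)}{\mu(C_R)}\longrightarrow\frac{\covol A'}{\kappa\,\covol A}.
\end{equation}
Fix $i$ and two clones $E,E^*\subset\Q_{q_i}$. Choose $y_R$ so that $\lambda_i$ exceeds the heights of both on $y_R+RP_0$. Apply \eqref{eq:ratio} to the set obtained from $N(y_R+RP_0)$ by replacing its $i$-th factor with $E$, and again with $E^*$. Dividing, we get $\mu(\phi_iE)/\mu(E)=\mu(\phi_iE^*)/\mu(E^*)$. So $\phi_i$ is measure linear.

Finally, $\phi_i$ and its inverse preserve compact open sets. Hence $t_i\in\Z[1/q_i']$ and $t_i^{-1}\in\Z[1/q_i]$, and so $t_i\in\Pi(q_iq_i')$.
\end{proof}

\begin{corollary}\label{cor:Sc}
The scales of the scaling quasi-isometries $X\to X$ form the group $\Pi(X)$.
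\end{corollary}

\begin{proof}
Renumbering the trees preserves covolume, so every scale lies in $\Pi(X)$. If $p\mid q_i$, let $\phi$ multiply the $i$-th coordinate of $N$ by $p$. Since $q_i\Z_{q_i}\subset p\Z_{q_i}\subset\Z_{q_i}$, the map $[\xi,v]\mapsto[\phi\xi,v]$ is a well defined quasi-isometry. It has $t_i=1/p$, so its scale is $p$.
\end{proof}

\begin{proposition}\label{prop:QI}
Two horocyclic products $X,X'$ are quasi-isometric if and only if $d=d'$ and, after renumbering, $V=V'$ and $q_i,q_i'$ are powers of a common integer for each $i$. In that case $\covol A'/\covol A$ is rational, and is the scale of a quasi-isometry $X\to X'$.
\end{proposition}

\begin{proof}
Given Theorem \ref{thm:rigid}, necessity is a result of Cooper \cite[Appendix]{FM}, whose argument we recall. Let $\phi:\Q_q\to\Q_{q'}$ be a bilipschitz bijection. The image of a clone $E$ is a union of boundedly many clones of one size, comparable to that of $E$. So $t(E)=\mu(\phi E)/\mu(E)$ is bounded, and the ratios $t(E^*)/t(E)$, for $E^*$ a child of $E$, take finitely many values. If $t(E)$ is close enough to $\sup t$, none of these ratios exceeds $1$. Their mean is $1$, so all equal $1$, and by induction $t$ is constant on the descendants of $E$. Thus for all large $m$ we have $t(E)q^{-m}=n_m(q')^{-m'}$ with $m'\in\Z$ and $n_m$ a bounded positive integer. Two of the $n_m$ coincide, so $\log q/\log q'$ is rational.

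Conversely, let $q_i,q_i'$ be powers of $r_i$ and let $V=V'$. The lattices $A,A'$ lie in $\prod(\log r_i)\Z$, so they are commensurable. The spaces $X,X'$ are subsets of $\prod T(r_i)$ at finite Hausdorff distance. A nearest point map has identity boundary maps, and Proposition \ref{prop:scale} applies.
\end{proof}

\subsection{Other groups and graphs}
We use the theorem of Mosher, Sageev and Whyte \cite[Theorem 1]{MSW}: a cobounded quasi-action of a group on a bushy tree of bounded valence, such as $T(q)$, is quasiconjugate to an isometric action on a tree of bounded valence. Eskin, Fisher and Whyte applied it in the same way for $d=2$.

\begin{proposition}\label{prop:rational}
If a quasi-transitive graph $Y$ is quasi-isometric to $X$, then there is a scaling quasi-isometry $X\to Y$ of rational scale. Any group $H$ acting on $Y$ with finitely many orbits has a finite index subgroup which maps onto $\Z$.
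\end{proposition}

\begin{proof}
The group $H$ quasi-acts coboundedly on $X$. By Theorem \ref{thm:rigid}, after passing to a subgroup of finite index, it quasi-acts coboundedly on each $T_i$, with $h(\gamma x)=h(x)+c_i(\gamma)+O(1)$ uniformly in $\gamma$. In particular $c_i(\gamma\gamma')=c_i(\gamma)+c_i(\gamma')+O(1)$.

Fix $i$ and quasiconjugate to an isometric action on a tree $S$. This action fixes the end corresponding to $-\infty$, and so shifts the Busemann function by a homomorphism $\chi:H\to\Z$. An element $\gamma\in\ker\chi$ fixes a vertex. Hence the sequence $c_i(\gamma^m)=mc_i(\gamma)+O(m)$ is bounded, and $c_i$ is uniformly bounded on $\ker\chi$. By coboundedness $c_i$ is unbounded on $H$, so $\chi\neq0$. This proves the last assertion.

Choose $\gamma_0$ translating towards the fixed end, with $\chi(\gamma_0)$ generating $\chi(H)$. Let $z$ be a vertex on its axis. Declare the parent of $\gamma z$ to be $\gamma\gamma_0z$, which is its ancestor in $S$ at distance $|\chi(\gamma_0)|$. This makes $Hz$ a locally finite tree, quasi-isometric to $S$, on which $H$ acts transitively. It is therefore a copy of $T(q_i'')$ for some $q_i''\geq2$. Up to bounded error $c_i(\gamma)$ depends only on $\chi(\gamma)$. So by Lemma \ref{lem:rough} the quasiconjugacy $T(q_i'')\to T_i$ is a rough translation.

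The product of these quasiconjugacies changes height vectors by a bounded amount, and carries each $H$-orbit to within finite Hausdorff distance of $X$. Hence $H$ shifts the height vectors of $\prod T(q_i'')$ by a lattice $A''$ in $V$. This lattice defines a horocyclic product $X''$ on which $H$ acts with finitely many orbits, and we obtain a coarsely equivariant quasi-isometry $\psi:Y\to X''$.

Let $Z$ be one orbit in $X''$, made into a graph by joining nearby points. We may assume $\psi(Y)\subset Z$. For each orbit $Y_a\subset Y$ choose an $H$-orbit in $Y_a\times Z$. It lies within bounded distance of the graph of $\psi$, so it is a bipartite graph with constant finite degrees $m_a$ on $Y_a$ and $n_a$ on $Z$. Giving its edges weight $1/m_a$ and summing over $a$, we get a transport $Y\to Z$ of rational scale $\sum_a n_a/m_a$. The same construction applies to $X''\to Z$. By Proposition \ref{prop:QI} there is a map $X\to X''$ of rational scale. Composing $X\to X''\to Z\to Y$ finishes the proof.
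\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:rational} and Corollary \ref{cor:Sc}, the scales of the scaling quasi-isometries $X\to Y$ form a coset of $\Pi(X)$ in $\Q_{>0}$. This is $[X:Y]$. Two indices agree exactly when there is a quasi-isometry $Y\to Y'$ of scale $1$, so (1) follows from Whyte's theorem. For (2), a choice of coset representatives gives a $k$-to-one quasi-isometry $\Gamma\to\Gamma'$.

For (3), replacing $A$ by a subgroup of index $k$ gives a graph of index $k$, and taking the product with a complete graph on $m$ vertices divides the index by $m$. If a group is quasi-isometric to $X$, then by Proposition \ref{prop:rational} some finite index subgroup $\Gamma$ has a subgroup $\Gamma_k$ of each index $k$. The group $\Gamma_k\times\Z/m$ has index $(k/m)[X:\Gamma]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DL}]
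By Proposition \ref{prop:QI} the first two conditions characterize quasi-isometry, and when they hold $[X:X']$ is the class of $\covol A'/\covol A$. Now use \eqref{eq:covol} and Theorem \ref{thm:main}(1).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Fn}]
By \cite[Corollaries 3.21 and 4.5]{BNW}, $DL_d(q)$ is quasi-isometric to a group of type $F_{d-1}$. This property is a quasi-isometry invariant, and the rest is Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:meta}]
The group $M$ is infinite, of some finite exponent $m$. Let $O_\pm$ be the ring of power series over $\Z/m$ in the variable $t^{\pm1}$, and $K_\pm$ the corresponding ring of Laurent series. Put $\widehat M=(M\otimes K_+)\oplus(M\otimes K_-)$, the tensor products being over $(\Z/m)[t,t^{-1}]$. The map $M\to\widehat M$ has finite kernel and discrete cocompact image. Indeed this holds for finite modules and for $\F_p[t,t^{-1}]$, the module $M$ has a finite filtration with such quotients, and $K_\pm$ is flat.

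The commutative $K_\pm$-algebra generated by $\Z^n$ acting on $M\otimes K_\pm$ is finite over the Artinian ring $K_\pm$. It is thus a product of local rings, whose maximal ideals are nilpotent and whose residue fields are local fields. Split $\widehat M$ accordingly. On each summand the valuation gives a homomorphism $\nu:\Z^n\to\Z$ with $\nu(t)\ne0$, and the elements of the finitely generated monoid $\{\nu\geq0\}$ act integrally over $O_\pm$. So the summand has a compact open $O_\pm$-submodule which this monoid maps into itself. Its $\Z^n$-translates are nested, not all equal, and exhaust the summand.

Add together the summands, and their compact open submodules, for which the $\nu$ are positively proportional. In each of the resulting $d$ groups, the cosets of the translates form a tree $T(q_i)$. A prime divides some $q_i$ if and only if the corresponding primary part of $M$ is infinite. The group $\Z^n$ shifts heights by a group $A$. It satisfies (H2) by construction, and (H1) because $\Z^n$ preserves a lattice in $\widehat M$; in particular $d\ge2$. The kernel of $\Z^n\to A$ preserves arbitrarily large compact subgroups of $\widehat M$, hence a finite generating set of the module $M$. By faithfulness it is trivial. So $\Gamma$ acts properly and cocompactly on a horocyclic product, and Theorem \ref{thm:main}(2) applies.
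\end{proof}

{\bf Example.} Let $S$ be a set of $d\ge2$ rational points on a smooth projective geometrically connected curve of genus $g$ over $\F_q$. Let $\mathcal O_S$ be the ring of functions regular outside $S$, and let $j$ be the order of the subgroup of the Jacobian generated by differences of points of $S$. The lattice $A\cong\mathcal O_S^\times/\F_q^\times$ has index $j$ among the divisors of degree zero on $S$. By the Riemann-Roch theorem, $\mathcal O_S\rtimes A$ acts on the corresponding horocyclic product with $q^g$ orbits and stabilizers of order $q$. Therefore
$$[DL_d(q):\mathcal O_S\rtimes\mathcal O_S^\times]=\frac{j}{q-1}\quad\text{in }\Q_{>0}/\Pi(q).$$
For fixed $d$ and $q$, the part of $j$ prime to $q$ is thus a complete bilipschitz invariant of these affine groups.

\section{Appendix}

Here we prove Theorem \ref{thm:rigid}. Of the results of Section 4 we use only Lemma \ref{lem:rough}. Fix $X$, $X'$ and $K$. All maps $f:X\to X'$ below are $(K,K)$-quasi-isometries with a $(K,K)$-quasi-isometric coarse inverse $f'$, both compositions being within $K$ of the identity. This class is stable under precomposition with $G$, and all estimates are uniform over it. We write $u=h\circ f$, and regard functions on $X$ as right $U$-invariant functions on $G$.

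Let $W$ be the finite set of linear isomorphisms $w:V\to V'$ induced by bijections of the coordinates, written $(wv)_{w(i)}=v_i$. We will show that $u$ is nearly an affine function of $h$ with linear part in $W$: first on average, then on most flats of a box, and finally everywhere.

\subsection{The average linear part}

\begin{lemma}\label{lem:W}
If $L:V\to V'$ is a linear isomorphism with $s(LP)=s(P)$ for all compact convex $P$, then $L\in W$.
\end{lemma}

\begin{proof}
The hypothesis says that $\sum_jF(-\lambda_j'\circ L)=\sum_iF(-\lambda_i)$ whenever $F$ is a support function on $V^*$. Any positively homogeneous function which is smooth away from $0$ becomes convex after adding a large multiple of the Euclidean norm. So the identity holds for all such functions. Each of the two families of covectors has at most one member on any ray. Testing with functions supported near one ray shows that the families coincide.
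\end{proof}

Fix a basis of $A$. For $g\in G$ and an integer $\ell\ge1$, let $L_\ell(g):V\to V'$ be the linear map taking each basis vector $e$ to $\big(u(g\cdot\ell e)-u(g)\big)/\ell$.

Consider a sequence of maps $f_m$ and a F\o lner sequence $B_m\subset X$. Let $\mathcal A$ be the algebra of uniformly bounded sequences $\varphi=(\varphi_m)$ of functions on $G$ which are right invariant under some open subgroup independent of $m$. Let $\E\varphi$ be the limit, along a fixed nonprincipal ultrafilter, of the Haar average of $\varphi_m$ over $\{g:go\in B_m\}$. We suppress $m$ from now on; for instance the matrix entries of $L_\ell$ belong to $\mathcal A$.

\begin{proposition}\label{prop:avg}
The set $W$ is nonempty, and $\E\dist(L_\ell,W)\to0$ as $\ell\to\infty$.
\end{proposition}

\begin{proof}
Since $G$ is unimodular and $B_m$ is F\o lner, $\E$ is invariant under the right translations $\pi(g)\varphi=\varphi(\,\cdot\,g)$. It is integration against an invariant probability measure on the Gelfand spectrum $\Omega$ of the uniform closure of $\mathcal A$. The representation $\pi$ on $L^2(\Omega)$ is continuous, as vectors with open stabilizer are dense. Let $\E_A$ be the conditional expectation onto the $A$-invariant functions.

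\emph{Step 1: the limit of $L_\ell$.} Put $b(g)=u(\,\cdot\,g)-u$. Then $b(gg')=b(g)+\pi(g)b(g')$, the map $b$ vanishes on $U$, and $\|b(g)-b(g')\|_\infty\le K\rho(go,g'o)+K$. The formula $Lv=\E_Ab(v)$, for $v\in A$, defines a bounded function $L:\Omega\to\mathrm{Hom}(V,V')$.

By the mean ergodic theorem $b(\ell e)/\ell$ converges in $L^2$. The limit is $A$-invariant, because $(\pi(v)-1)b(\ell e)=(\pi(\ell e)-1)b(v)$ is bounded in $\ell$. So the limit is $Le$, and $L_\ell\to L$ in $L^2$.

Every $A$-invariant $\varphi\in L^2(\Omega)$ is $G$-invariant, by Mautner's argument: if $\xi\in\Q_{q_i}$, then $\|\pi(\xi)\varphi-\varphi\|_2=\|\pi(v\xi v^{-1})\varphi-\varphi\|_2\to0$ as $v_i\to\infty$. Hence $c(g)=b(g)-Lh(g)$ is also a cocycle, and $\|c(\cdot)\|_2$ is subadditive. It vanishes on $U$ and is sublinear along the basis directions of $A$. By Lemma \ref{lem:gen},
\begin{equation}\label{eq:sub}
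\|c(g)\|_2=o(|g|).
\end{equation}

\emph{Step 2: $L$ does not decrease $s$.} Fix a compact convex $P$ containing $0$ and let $\xi\in N(\ell P)$. Pass from the flat $0$ to the flat $\xi$ one coordinate at a time, changing the $i$-th coordinate near a point where $\lambda_i$ is minimal on $\ell P$. This gives a path $g_0o,\dots,g_ro$ from $o$ to $\xi o$, with $r=O(\ell)$ and heights within $O(1)$ of $\ell P$. The function $\max_k\|c(g_k)\|$ has $L^2$ norm $o(\ell)$, uniformly in $\xi$. To see this, apply \eqref{eq:sub} to every $\lceil\epsilon\ell\rceil$-th point, use the Lipschitz bound in between, and let $\epsilon\to0$.

Let $D_\xi(g)=\rho(f(go),f(g\xi o))$. By Lemma \ref{lem:bounds}(a),
$$D_\xi\le-\sum_j\min_kb(g_k)_j+O(1)\le\ell\,s(LP)+O\big(1+\max_k\|c(g_k)\|\big).$$
By Lemma \ref{lem:bounds}(b), the average of $D_\xi$ over $\xi\in N(\ell P)/U$ is everywhere at least $\ell s(P)-o(\ell)$. So $s(LP)\geq s(P)$ almost everywhere. Using a countable dense family and translation invariance, almost every value of $L$ satisfies this for all $P$.

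\emph{Step 3: smoothing.} Let $F_\ell=\{g:g^{-1}o\in B(\ell P_0)\}$, and let $u^\ell(x)$ be the average of $u(xg)$ over $g\in F_\ell$. Since $UF_\ell=F_\ell$, this is a function on $X$, and $u^\ell-u=O(\ell)$. For fixed $\gamma\in G$, writing $|F_\ell|$ for Haar measure,
$$u^\ell(\,\cdot\,\gamma)-u^\ell-Lh(\gamma)=\frac1{|F_\ell|}\Big(\int_{\gamma F_\ell}c-\int_{F_\ell}c\Big).$$
Lemma \ref{lem:folner} and unimodularity give $|\gamma F_\ell\triangle F_\ell|=O(|F_\ell|/\ell)$, and $\|c\|_2=o(\ell)$ on this set. So the right side tends to $0$ in $L^2$.

\emph{Step 4: the inverse map.} The sets $B'_m=(f'_m)^{-1}(B_m)$ form a F\o lner sequence, have size comparable to $|B_m|$, and contain the images of all but $o(|B_m|)$ points of $B_m$. So their mean $\E'$ satisfies
\begin{equation}\label{eq:pull}
\E|\varphi\circ f|^2=O(\E'|\varphi|^2)
\end{equation}
for bounded functions $\varphi$ on $X'$. Apply Steps 1--3 to $f'$, obtaining $L'$ and $u'^\ell$. Almost everywhere $L'$ lies in the closed set $Z$ of linear maps $V'\to V$ which do not decrease $s$. Averaging $L'_\ell$ over $U'$ gives bounded functions $J_\ell$ on $X'$ converging in $L^2$ to the $G'$-invariant function $L'$. By Step 3, for fixed $r$ the functions of $y\in X'$ given by $\dist(J_\ell(y),Z)$ and by
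$$\max_{\rho(y,z)\le r}\Big(\big\|u'^\ell(z)-u'^\ell(y)-J_\ell(y)(h(z)-h(y))\big\|+\|J_\ell(z)-J_\ell(y)\|\Big)$$
tend to $0$ in $L^2(\Omega')$.

By \eqref{eq:pull}, the functions $J_\ell\circ f$ therefore converge in $L^2(\Omega)$ to an $A$-invariant function $J$ with values in $Z$. Moreover $\psi_\ell=u'^\ell\circ f-h$ is bounded for each $\ell$, and for $v\in A$ we get
$$v+\pi(v)\psi_\ell-\psi_\ell\longrightarrow Jb(v)\quad\text{in }L^2(\Omega).$$
Applying $\E_A$ gives $v=JLv$. Thus $L$ is injective almost everywhere, and by symmetry $\dim V=\dim V'$. Also $s(P)=s(JLP)\geq s(LP)\geq s(P)$. By Lemma \ref{lem:W}, $L\in W$ almost everywhere.
\end{proof}

\subsection{Most flats in a box}

\begin{proposition}\label{prop:flat}
Let $\xi$ be uniformly distributed in a coset of $N(RP_0)$. With high probability there is $w\in W$ such that
$$u[\xi,v]=u[\xi,0]+wv+o(R)\qquad\text{for all }v\in A\cap RP_0.$$
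\end{proposition}

\begin{proof}
Precomposing with an element of $N$, we may assume the coset is $N(RP_0)$. Extend $u[\xi,\cdot\,]$ piecewise affinely to $V$ using a periodic triangulation. The random maps $y\mapsto(u[\xi,Ry]-u[\xi,0])/R$ on $P_0$ are uniformly Lipschitz. By compactness it suffices to show that, for any sequences $f_m$ and $R_m\to\infty$, any limit in law $\bar u$ is almost surely the restriction of an element of $W$. We first establish two almost sure properties:
\begin{itemize}
\item[(i)] $D\bar u\in\conv W$ almost everywhere;
\item[(ii)] $\|z-y\|\le-\sum_j\min_{[y,z]}\bar u_j$ for all $y,z\in P_0$.
\end{itemize}

Let $Q\subset P_0$ be a parallelepiped with edges parallel to the basis. The mean derivative of a Lipschitz map over $Q$ is continuous in the uniform norm. For our random maps it differs by $O(\ell/R)$ from the mean of $L_\ell(\xi v)$ over $v\in A\cap RQ$, by telescoping. So Proposition \ref{prop:avg}, with $B_m=B(R_mP_0)$, shows that the mean of $D\bar u$ over $Q$ lies in $\conv W$. Using countably many $Q$ and Lebesgue differentiation, we get (i).

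For (ii), take $v,v'\in A\cap RP_0$ within $O(1)$ of $Ry,Rz$. Given $[\xi,v]$, the point $[\xi,v']$ is uniformly distributed on $[U_v:U_v\cap U_{v'}]=e^{\|v-v'\|}$ points. Apply both parts of Lemma \ref{lem:bounds}, using the straight path in the flat, and pass to the limit. This gives (ii) on a countable dense set, and hence everywhere.

Now fix a map $\bar u$ satisfying (i) and (ii). By (i) it is $1$-Lipschitz. For $\gamma(t)=\bar u(y+t(z-y))$, property (ii) and $\sum_j\gamma_j=0$ give
$$\|z-y\|\le\sum_j\big(\gamma_j(1)-\min\gamma_j\big)\le\int_0^1\sum_j(\gamma_j')^+=\int_0^1\|\gamma'\|\le\|z-y\|.$$
So equality holds throughout. It follows that $D\bar u$ is an isometry almost everywhere, and that along every segment each $\bar u_j$ is first nonincreasing and then nondecreasing.

By (H2), for distinct $w,w'\in W$ there is $v$ such that some coordinate has opposite signs in $wv$ and $w'v$. Hence no proper convex combination of elements of $W$ is an isometry, and $D\bar u\in W$ almost everywhere.

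Take $v\in V$ with no zero coordinate, and let $\Sigma(y)=\{j:(D\bar u(y)v)_j>0\}$. This set has constant cardinality and is nondecreasing along almost every line in the direction $v$. So it is constant along those lines. The function $\Sigma$ does not change when $v$ is slightly perturbed. It is therefore invariant in an open set of directions, and so is constant almost everywhere. As $v$ varies these sets distinguish the elements of $W$. Thus $D\bar u$ is constant.
\end{proof}

\subsection{Comparing flats and boxes}
Fix an error function for Proposition \ref{prop:flat}. Call a flat \emph{good} if it satisfies the conclusion, and let $\alpha_\xi(v)=u[\xi,0]+wv$ be its affine map.

\begin{lemma}\label{lem:compare}
There is $\beta>0$ with the following property. Let $\xi,\tilde\xi$ be independent and uniformly distributed in two cosets of $N(RP_0)$, possibly equal, contained in $N((1+\beta)RP_0)$. Then with high probability $\alpha_\xi$ and $\alpha_{\tilde\xi}$ have the same linear part and differ by $o(R)$.
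\end{lemma}

\begin{proof}
Changing one coordinate at a time, it suffices to compare $\xi=(\xi_i,\zeta)$ with $\tilde\xi=(\tilde\xi_i,\zeta)$, where $\zeta$ lists the other $d-1$ coordinates. Suppose the conclusion fails along a sequence $R\to\infty$. After passing to a subsequence there are $\delta>0$ and $w,\tilde w\in W$ such that the following event has probability at least $\delta$: both flats are good, their linear parts are $w,\tilde w$, and either $w\neq\tilde w$ or $\|u[\xi,0]-u[\tilde\xi,0]\|\geq\delta R$. Fix $\xi_i,\tilde\xi_i$ for which the set $S$ of such $\zeta$ has probability at least $\delta$.

Choose $v^k\in A\cap RP_0$ within $O(1)$ of $Ry^k$, for each $k$. For independent $\zeta,\zeta'$ put
$$x=[(\xi_i,\zeta),v^i],\qquad x'=[(\xi_i,\zeta'),v^i],$$
and define $\tilde x,\tilde x'$ in the same way from $\tilde\xi_i$. The points $x,x'$ are independent and uniform on a set of $e^{Rs(P_0)+O(1)}$ points, and so are $\tilde x,\tilde x'$. By Lemma \ref{lem:bounds}(b), with high probability
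\begin{equation}\label{eq:far}
\min\{\rho(fx,fx'),\rho(f\tilde x,f\tilde x')\}\geq R\sum_ka_k-o(R).
\end{equation}
By $d-1$ applications of the Cauchy-Schwarz inequality, with probability at least $\delta^{2^{d-1}}$ all tuples formed by mixing coordinates of $\zeta$ and $\zeta'$ lie in $S$. Fix $\zeta,\zeta'$ with both properties, and let $c=u[(\xi_i,\zeta),0]$ and $\tilde c=u[(\tilde\xi_i,\zeta),0]$.

Join $x$ to $x'$ by a path in the mixed flats, changing the $k$-th coordinate at height $v^k$, where the two flats are $O(1)$ apart. All these flats are good with linear part $w$, so $u=c+wh+o(R)$ along the path. By Lemma \ref{lem:bounds}(a), for $j=w(k)$ the height of $f(x)_j\wedge f(x')_j$ is at least $c_j-Ra_k-o(R)$. Since $\sum c_j=0$, formulas \eqref{eq:metric} and \eqref{eq:far} give the reverse inequality for the sum over $k$. Therefore
\begin{equation}\label{eq:meet}
h\big(f(x)_j\wedge f(x')_j\big)=c_j-Ra_k+o(R)\qquad(j=w(k)).
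\end{equation}
So $f(x)_j$ and $f(x')_j$ are both at distance $R(y^i_k+a_k)+o(R)$ from their common ancestor. By \eqref{eq:facet} this is $o(R)$ for $j=w(i)$, and at least $\eta R-o(R)$ for all other $j$. The same statements hold with tildes.

Over the $i$-th facet of $RP_0$, the flats $(\xi_i,\zeta)$ and $(\tilde\xi_i,\zeta)$ are at most $\beta a_iR+O(1)$ apart, and likewise for $\zeta'$. If $\beta$ is small in terms of $X,X',K$, this has two consequences. First, $w$ and $\tilde w$ agree on $\ker\lambda_i$, since their restrictions differ by $O(\beta)$ and $W$ is finite. Second, each coordinate of $fx,fx'$ is within $\eta R/2$ of the corresponding coordinate of $f\tilde x,f\tilde x'$. Hence for $j\neq w(i)$,
$$f(x)_j\wedge f(x')_j=f(\tilde x)_j\wedge f(\tilde x')_j,$$
and this vertex is at distance at least $\eta R/2-o(R)$ from $f(\tilde x)_j$. It follows that $\tilde w(i)=w(i)$.

Thus $w^{-1}\tilde w$ is a Euclidean isometry which preserves $\lambda_i$ and fixes its kernel pointwise. So $w=\tilde w$. Now \eqref{eq:meet} gives $c_j=\tilde c_j+o(R)$ for $j\neq w(i)$, and then also for $j=w(i)$ by (H1). This contradicts $\zeta\in S$.
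\end{proof}

\begin{proposition}\label{prop:all}
For each $f$ there is $w\in W$ such that, uniformly in $f$ and in $x,y\in X$,
$$u(y)-u(x)=w\big(h(y)-h(x)\big)+o(\rho(x,y)).$$
\end{proposition}

\begin{proof}
Lemma \ref{lem:compare}, with both cosets equal to $N(RP_0)$, shows that $\alpha_\xi$ concentrates near one affine map $\alpha_{0,R}$. This map has linear part in $W$ and $\alpha_{0,R}(0)=u(o)+O(R)$. By the general case of the lemma, the same map serves for every coset in $N((1+\beta)RP_0)$. Precomposing $f$ with $v\in A$, we obtain affine maps $\alpha_{v,R}$ with the following property. If $\xi$ is uniform in any subgroup between $N(v+RP_0)$ and $N(v+(1+\beta)RP_0)$, then with high probability $u[\xi,\cdot\,]=\alpha_{v,R}+o(R)$ on $A\cap(v+RP_0)$.

Suppose that $R$ exceeds a suitable constant $R_0$ and that
\begin{equation}\label{eq:nest}
v+RP_0\subset R'P_0\subset v+(1+\beta)RP_0.
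\end{equation}
Taking $\xi$ uniform in $N(R'P_0)$, we see that $\alpha_{v,R}$ and $\alpha_{0,R'}$ have the same linear part and differ by $o(R)$.

First take $v=0$. The linear part of $\alpha_{0,R}$ is then a constant $w$ for $R\geq R_0$. Summing the errors over a geometric sequence of scales gives $\alpha_{0,R}(0)=u(o)+o(R)$. In the same way $\alpha_{v,R}(v)=u[0,v]+o(R)$.

For general $v$, with Euclidean norm $|v|$, condition \eqref{eq:nest} holds with $R=\max\{R_0,2|v|/\beta\}$ and $R'=(1+\beta/2)R$. Hence $\alpha_{v,R}$ also has linear part $w$, and $u[0,v]-u(o)=wv+o(\|v\|)$.

Apply this to $f\circ g$ for every $g\in G$. The resulting linear part depends only on the point $go$, since $U\subset N(RP_0)$. We have shown that it is constant on flats, so it is constant on $X$. The estimate holds on every flat, and Lemma \ref{lem:gen} extends it to all pairs of points.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}}
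Renumber the trees so that $w$ is the identity. Then $V=V'$, and $f'$ also has identity linear part.

Fix $i$ and $v\in A$ with $v_i>0$. By Proposition \ref{prop:all}, the maps $t\mapsto f[\xi,v_0+tv]_i$, for $t\in\Z$, are uniform quasi-geodesics in $T_i'$ with heights running from $-\infty$ to $+\infty$. By the Morse lemma each is uniformly close to a vertical line. This line does not depend on $v_0$, since parallel lines in a flat are at finite Hausdorff distance. Nor does it depend on $\xi_k$ for $k\neq i$. Indeed, two flats differing only in the $k$-th coordinate share a ray in any direction $v'$ with $v'_i>0>v'_k$, and the image of this ray in $T_i'$ has heights tending to $+\infty$. So the line is $\overline{\phi_i\xi_i}$ for a map $\phi_i:\Q_{q_i}\to\Q_{q_i'}$.

For $x\in X$ and $\zeta\in\Q_{q_i}$, replace $x_i$ by the vertex of $\bar\zeta$ of the same height. The new point lies on a flat with $i$-th coordinate $\zeta$, so
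\begin{equation}\label{eq:line}
\dist\big(f(x)_i,\overline{\phi_i\zeta}\big)=O\big(1+\dist(x_i,\bar\zeta)\big).
\end{equation}
The same holds for $f'$, whose boundary map is consequently $\phi_i^{-1}$.

Suppose $x,y\in X$ and $d_{T_i}(x_i,y_i)=r$. Choose two vertical lines which separate at $f(x)_i$. By \eqref{eq:line} for $f'$ and then for $f$, the vertex $f(y)_i$ is within $O(1+r)$ of both lines, and hence of an ancestor of $f(x)_i$. The same is true with $x$ and $y$ exchanged, so $d_{T_i'}(f(x)_i,f(y)_i)=O(1+r)$. Thus $f(x)_i$ is within $O(1)$ of $f_i(x_i)$ for a coarsely Lipschitz map $f_i:T_i\to T_i'$. Applying this to $f'$ shows that $f_i$ is a quasi-isometry, and it preserves $-\infty$.

Finally, replace $x_i$ by any vertex of the same height. The coordinates $f(x)_k$ with $k\neq i$ move by $O(1)$, so by (H1) the height of $f(x)_i$ changes by $O(1)$. By Lemma \ref{lem:rough}, $f_i$ is a rough translation. All the constants depend only on $X$, $X'$ and $K$. \qed

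\end{document}
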